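\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A 3/4 uniform cover of 3-edge-connected graphs by 2-edge-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We study the problem of finding a cheap 2-edge-connected spanning subgraph of an undirected graph $G=(V,E)$ with non-negative edge costs $c$. The standard LP relaxation asks for a cheapest non-negative vector which puts a total of at least 2 on every cut. Rounding a solution of this LP well for all costs amounts to showing that a small multiple of it dominates a convex combination of 2-edge-connected spanning subgraphs.

This paper deals with the case when $G$ is 3-edge-connected, which is exactly when the vector with all entries 2/3 is a solution of the LP. An {\em $\alpha$-uniform cover} of $G$ is a convex combination of 2-edge-connected spanning subgraphs in which every edge has total weight $\alpha$. Its cheapest member costs at most $\alpha\,c(E)$, which is $3\alpha/2$ times the cost of the fractional solution. The value $\alpha=4/5$ thus corresponds to the ratio 6/5, which has been conjectured to be the integrality gap of the LP when edges may be doubled~\cite{ABE}.

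Boyd and Legault~\cite{BL} proved that cubic 3-edge-connected graphs have 4/5-uniform covers, and Legault~\cite{Legault} lowered the constant to 7/9. Neither proof comes with a polynomial time algorithm, and the efficient constructions found since then have larger constants. Haddadan, Newman and Ravi~\cite{HNR} obtained 8/9, and 15/17 with doubled edges. Haddadan and Newman~\cite{HN} obtained 7/8. With doubled edges, Boyd et al.~\cite{BCC} achieve cost $7c(E)/8$ in cubic time and Haddadan~\cite{Haddadan} reaches 41/47. These papers left open whether 4/5 or 7/9 can be achieved efficiently, and whether 7/9 can be improved at all.

Our main result is that every 3-edge-connected graph, cubic or not, has a 3/4-uniform cover, and that a Las Vegas algorithm finds one in expected polynomial time. No edge is doubled. This gives a 9/8-approximation whenever the LP has an optimum solution with entries in $\{0,2/3\}$. One such case is that of cubic 3-edge-connected graphs with costs $c(uv)=p(u)+p(v)$ coming from non-negative vertex weights, for which \cite{HNR} gave the ratio 13/10. We also give a short deterministic algorithm which achieves cost $4c(E)/5$.

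\section{Preliminaries}
Graphs may have parallel edges but no loops. We write $n=|V|$ and $m=|E|$. For $S\subset V$, let $\delta(S)$ be the set of edges between $S$ and $\overline S=V\setminus S$, and let $G/S$ be the graph in which $S$ is shrunk to one vertex and the edges inside $S$ are dropped. A cut is {\em essential} if each side has at least two vertices. A cubic 3-edge-connected graph is {\em prime} if it has no essential 3-cut.

The following facts hold in a cubic 3-edge-connected graph with $n\ge4$. The graph is simple, and no two edges of an essential 3-cut have a common end, since otherwise there would be a cut with at most two edges. Both sides of a 3-cut have odd size. If $\delta(S)$ is an essential 3-cut, then $G/S$ and $G/\overline S$ are cubic and 3-edge-connected, and each has between 4 and $n-2$ vertices. The only prime graph with a triangle is $K_4$.

A set $M\subseteq E$ is {\em removable} if $G-M$ is 2-edge-connected. A vector $x\in[0,1]^E$ is {\em feasible} if there is a random removable set $M$ with $\Pr[e\in M]=x(e)$ for every edge $e$. We call such an $M$ a {\em sample} of $x$. Subsets of removable sets are removable. Hence, for $0\le y\le x$, we get a sample of $y$ by retaining each $e\in M$ with probability $y(e)/x(e)$. We refer to this as {\em thinning}.

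For an edge $f=uv$ of a simple cubic graph, $G\ominus f$ is the graph obtained by deleting $f$, replacing $u$ and its two remaining edges by a single edge $z_u$, and replacing $v$ and its two remaining edges by a single edge $z_v$.

The first three lemmas describe the reductions used by Boyd and Legault~\cite{BL}, and the fourth is standard. We include proofs of the forms that we need.

\begin{lemma}\label{glue}
Let $C=\delta(S)$ be an essential 3-cut of a cubic 3-edge-connected graph $G$. If $M_1$ is removable in $G/S$, $M_2$ is removable in $G/\overline S$ and $M_1\cap C=M_2\cap C$, then $M_1\cup M_2$ is removable in $G$. A vector $x$ is feasible in $G$ if its restrictions to $G/S$ and $G/\overline S$ are feasible.
\end{lemma}
\begin{proof}
Let $H=G-(M_1\cup M_2)$. A vertex of degree at most 3 in a 2-edge-connected graph is not a cut vertex. Applying this to the shrunk vertices shows that $H[S]$ and $H[\overline S]$ are connected, and hence so is $H$. Every edge of $H$ lies on a cycle of $H/S$ or $H/\overline S$. If this cycle meets the shrunk vertex, a path in the shrunk side completes it to a cycle of $H$. Thus $H$ is 2-edge-connected.

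A removable set of either smaller graph contains at most one edge of $C$. So, for samples $M_1,M_2$ of the two restrictions, the sets $M_1\cap C$ and $M_2\cap C$ have the same distribution. Draw $M_1$, and then draw $M_2$ conditioned on $M_2\cap C=M_1\cap C$. The overall distribution of $M_2$ is unchanged, so $M_1\cup M_2$ is a sample of $x$.
\end{proof}

\begin{lemma}\label{reduce}
Let $G$ be cubic and 3-edge-connected with $n\ge4$, and let $f=uv$ lie in no essential 3-cut. Then $G\ominus f$ is cubic and 3-edge-connected. If $G$ is prime, then every essential 3-cut of $G\ominus f$ has both ends of $z_u$ on one side and both ends of $z_v$ on the other.
\end{lemma}
\begin{proof}
Consider a cut of $G\ominus f$ with $k$ edges. Suppose that some side contains an end of $z_u$ and an end of $z_v$. Adding $u$ and $v$ to that side gives a cut of $G$ with $k$ edges. So $k\ge3$, and if $G$ is prime and $k=3$ then the other side is a single vertex. If there is no such side, then $z_u$ lies inside one side and $z_v$ inside the other. Adding $u$ to the first and $v$ to the second gives an essential cut of $G$ which contains $f$ and has $k+1$ edges. Again $k\ge3$.
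\end{proof}

\begin{lemma}\label{lift}
With $G$ and $f$ as in Lemma~\ref{reduce}, let $M'$ be removable in $G\ominus f$. If $M'$ contains neither $z_u$ nor $z_v$, let $M=M'\cup\{f\}$. Otherwise, form $M$ by replacing each of $z_u,z_v$ that lies in $M'$ with either one of the two edges it stands for. Then $M$ is removable in $G$.
\end{lemma}
\begin{proof}
Let $H'=(G\ominus f)-M'$. In the first case $G-M$ is a subdivision of $H'$. If exactly one of $z_u,z_v$ lies in $M'$, then $G-M$ arises from $H'$ by subdividing the other one and adding an ear with two edges. If both lie in $M'$, it arises by adding an ear, possibly closed, with three edges. These operations preserve 2-edge-connectivity.
\end{proof}

\begin{lemma}\label{cubic}
Let $G$ be 3-edge-connected with no cut vertex. Form a cubic graph $G^*$ by replacing each vertex $v$ with a cycle $Q_v$ that has one vertex for each edge at $v$. Then $G^*$ is 3-edge-connected, and if $M$ is removable in $G^*$ then $M\cap E$ is removable in $G$.
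\end{lemma}
\begin{proof}
A cut of $G^*$ with at most two edges is not a cut of $G$. So it splits some $Q_v$ and consists of two edges of $Q_v$. Each side then contains a vertex of $Q_v$ together with its neighbour outside $Q_v$. This makes $G-v$ disconnected, a contradiction. The second claim holds because identifying vertices preserves 2-edge-connectivity.
\end{proof}

The blocks of a 3-edge-connected graph are 3-edge-connected, and a union of removable sets, one from each block, is removable. Lemma~\ref{cubic} therefore lets us work with cubic graphs.

\section{Algorithm}
The construction has three stages. First we show by induction that a cubic 3-edge-connected graph has a random removable set which contains each edge with probability at least 1/4. Next we turn the induction into an efficient sampler, by resampling only the smaller side of each 3-cut. Finally we combine independent samples into a cover, which proves the following.

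\begin{theorem}\label{main}
Let $G$ be a 3-edge-connected graph with $m$ edges. In expected polynomial time one can find a list of $O(m^2\log m)$ 2-edge-connected spanning subgraphs of $G$ such that every edge lies in exactly three quarters of them.
\end{theorem}

Deleting an edge lowers the probabilities of the edges next to it. To make up for this, the induction carries a surplus on a few edges. Strengthening an induction at a distinguished edge is a device used by Carr and Ravi~\cite{CR} for 4-edge-connected graphs, and moving such a defect through a cubic graph goes back to Voorhoeve~\cite{Voorhoeve}. The statement we prove is this.

\begin{theorem}\label{stronger}
Let $G$ be a cubic 3-edge-connected graph.
\begin{enumerate}
\item[(a)] For every edge $e$, the vector which is $3/8$ on $e$ and $1/4$ elsewhere is feasible.
\item[(b)] Suppose $G$ is prime and $n\ge4$. Let $z=ab$ be an edge and let $d\ne z$ be an edge at $a$. The vector which is $0$ on $z$, is $3/8$ on $d$ and on the two edges at $b$ other than $z$, and is $1/4$ elsewhere, is feasible.
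\end{enumerate}
Both vectors can be sampled in expected polynomial time.
\end{theorem}

We prove the feasibility of both vectors together by induction on $n$, and bound the running time afterwards. Three cases are immediate.
\begin{enumerate}
\item If $n=2$, then $G$ consists of three parallel edges, any one of which is removable. Part (a) holds since $3/8+1/4+1/4\le1$.
\item If $n=4$, then $G=K_4$ and its three perfect matchings are removable. Choose them with probabilities $3/8,3/8,1/4$ and thin. The probability $1/4$ goes to a matching that avoids $e$ in part (a), and to the matching that contains $z$ in part (b).
\item If $G$ has an essential 3-cut $\delta(S)$, only part (a) is claimed. The restrictions of its vector to $G/S$ and $G/\overline S$ are feasible by induction, with thinning in a graph that does not contain $e$. We apply Lemma~\ref{glue}.
\end{enumerate}

From now on $G$ is prime and $n\ge6$. Fix a vertex $u$. For a neighbour $v$ of $u$, let $P(v)$ be the pair of edges at $v$ other than $uv$. As $G$ is simple and has no triangle, these three pairs are disjoint and contain no edge at $u$.

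For each neighbour $v$ of $u$ let $G_v=G\ominus uv$. If $G_v$ is prime, put $C_v=\emptyset$. Otherwise, among the sides of essential 3-cuts of $G_v$ which contain the ends of $z_v$, fix a maximal one $S_v$, and put $C_v=\delta(S_v)$. By Lemma~\ref{reduce} the ends of $z_u$ lie outside $S_v$. Moreover, $G_v/S_v$ is prime. Indeed, an essential 3-cut of $G_v/S_v$ would give an essential 3-cut of $G_v$ with a side properly containing $S_v$.

\begin{lemma}\label{key}
Let $v,a,b$ be the neighbours of $u$ in any order, and let $d\in P(a)$. Define a vector $x$ on the edges of $G_v$ as follows.
\begin{itemize}
\item $x(z_u)=0$ and $x(d)=3/8$.
\item If $C_v$ contains both $d$ and an edge of $P(b)$, then $x$ is $1/4$ on that edge of $P(b)$ and $1/2$ on the other. Otherwise $x$ is $3/8$ on both edges of $P(b)$.
\item $x$ is $1/4$ on all remaining edges, including $z_v$.
\end{itemize}
Then $x$ is feasible in $G_v$.
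\end{lemma}
\begin{proof}
Note that $z_u=ab$. If $G_v$ is prime, the claim is part (b) for $G_v$. So assume it is not, and let $s$ be the shrunk vertex of $G_v/S_v$. The cut $C_v$ has at most one edge at $b$. By the definition of $x$, therefore, at most one edge of $C_v$ has value $3/8$ and the others have value $1/4$. All edges inside $S_v$ have value $1/4$. So the restriction of $x$ to $G_v/\overline{S_v}$ is feasible by part (a) and thinning.

If $x$ is $3/8$ on both edges of $P(b)$, then its restriction to the prime graph $G_v/S_v$ is feasible by part (b). Otherwise $d=as$ and $a,b,s$ form a triangle, so $G_v/S_v$ is a $K_4$. Let $y$ be its fourth vertex. Choose the perfect matchings
\[
\{ab,sy\},\qquad \{as,by\},\qquad \{ay,bs\}
\]
with probabilities $1/4$, $1/2$ and $1/4$. Thinning $ab$ to $0$ and $as$ to $3/8$ gives the restriction of $x$. In both cases Lemma~\ref{glue} completes the proof.
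\end{proof}

A {\em move} $(v,a,b,d)$ draws a sample $M'$ of the vector in Lemma~\ref{key} and turns it into a removable set of $G$ by Lemma~\ref{lift}. Note that $z_u\notin M'$. There are two kinds of move. A {\em plain} move discards $z_v$ from $M'$, if it is there, and adds $uv$. A {\em sharing} move adds $uv$ if $z_v\notin M'$, and otherwise replaces $z_v$ by a random edge of $P(v)$, whose distribution we are free to choose. The resulting probabilities of being removed are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & plain & sharing\\ \hline
$uv$ & $1$ & $3/4$\\
the edges of $P(v)$ & $0,\ 0$ & any non-negative values with sum $1/4$\\
$ua$ and $ub$ & $0,\ 0$ & $0,\ 0$\\
all other edges & as in Lemma~\ref{key} & as in Lemma~\ref{key}
\end{tabular}
\end{center}
In particular, $d$ gets $3/8$ and the other edge of $P(a)$ gets $1/4$. The two values on $P(b)$ lie in $[1/4,1/2]$ and add up to $3/4$. An edge with no end in $\{u,v,a,b\}$ gets $1/4$ in every move, so we need not consider such edges again. We now obtain the two vectors of Theorem~\ref{stronger} as averages of moves.

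\begin{enumerate}
\item {\em Part (b).} Take $u$ to be the end $b$ of $z$, and let its neighbours be $a,v_1,v_2$. Perform one of the sharing moves
\[
(v_1,a,v_2,d),\qquad (v_2,a,v_1,d),
\]
each with probability 1/2. In both moves $z$ gets $0$, $d$ gets $3/8$ and the other edge of $P(a)$ gets $1/4$. Each edge $uv_i$ gets $3/4$ in one move and $0$ in the other, which averages to $3/8$. Let $\mu,\mu'$ be the values that the second move gives to the edges of $P(v_1)$. In the first move we give them $1/2-\mu$ and $1/2-\mu'$, which are non-negative and have sum $1/4$. Both edges then average to $1/4$. We treat $P(v_2)$ symmetrically.

\item {\em Part (a).} Let $e=uv_1$, and let $v_2,v_3$ be the other neighbours of $u$. For $i=2,3$ pick $d_i\in P(v_i)$, taking the edge in $C_{v_1}$ if there is one. Perform one of the following moves, each with probability 1/4. The edges $d_2',d_3'$ are chosen below.
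\[
\begin{array}{llll}
\text{I:} & (v_1,v_2,v_3,d_2),\text{ sharing};\qquad & \text{III:} & (v_3,v_2,v_1,d_2'),\text{ plain};\\
\text{II:} & (v_1,v_3,v_2,d_3),\text{ sharing};\qquad & \text{IV:} & (v_2,v_3,v_1,d_3'),\text{ plain}.
\end{array}
\]
We need the four values of $e$ to add up to $3/2$, and those of every other edge to add up to $1$. For the three edges at $u$ this can be read from the table.

Consider $P(v_2)$, listing $d_2$ first. Move I gives $(3/8,1/4)$. Move II gives $(3/8,3/8)$ or, by the choice of $d_2$, $(1/4,1/2)$. In either case one edge has received $5/8$ so far and the other $3/4$. Let $d_2'$ be the edge which has received $5/8$. Move III then brings both totals to $1$, and move IV adds nothing. We choose $d_3'$ in the same way, so that both totals on $P(v_3)$ are $1$.

It remains to consider $P(v_1)$. Moves III and IV together give its edges values $\sigma,\sigma'\in[1/2,1]$ with $\sigma+\sigma'=3/2$. In each of moves I and II we give them $(1-\sigma)/2$ and $(1-\sigma')/2$, which are non-negative and have sum $1/4$. Both totals are then $1$.
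\end{enumerate}
This completes the induction.

We next bound the time taken to draw a sample. The proof describes a recursive procedure, and a {\em call} is one invocation of it, for part (a) or part (b). The 3-cuts of a graph can be listed by trying all triples of edges. They determine the sets $S_v$, the vectors of Lemma~\ref{key}, and hence all the choices made above, before any recursive call. Only the move that is selected has to be carried out. All probabilities used are rationals with bounded denominators. Thus the expected work per call is polynomial, and it suffices to count calls.

To carry out Lemma~\ref{glue}, we draw one sample in the larger of the two shrunk graphs. We then draw independent samples in the smaller one until one of them agrees with it on $C$. The intersection with $C$ has at most four possible values. A value which has probability $q>0$ is requested with probability $q$, and then needs $1/q$ trials in expectation. By Wald's identity, the expected number of calls spent on the smaller graph is at most four times that for a single sample.

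We claim that the expected number of calls on a graph with $n\ge4$ vertices is at most $(n-2)^3$. This is clear for $n=4$. For $n\ge6$, a call either makes a single call on $n-2$ vertices, in which case the claim follows at once, or applies Lemma~\ref{glue} to $G$ or to some $G_v$. In the latter case the two shrunk graphs have $k_1+2$ and $k_2+2$ vertices, where $k_1\ge k_2\ge2$ and $k_1+k_2\le n-2$. By induction the expected number of calls is at most
\[
1+k_1^3+4k_2^3\;\le\;k_1^3+7k_2^3\;\le\;(k_1+k_2)^3\;\le\;(n-2)^3 .
\]
This proves Theorem~\ref{stronger}.

\begin{proof}[Proof of Theorem~\ref{main}]
For each block $B$ of $G$, apply Theorem~\ref{stronger}(a) to the graph $B^*$ of Lemma~\ref{cubic}, with $e$ chosen uniformly among the edges of $B$. Deleting from $G$ those sampled edges which belong to $E$ leaves a 2-edge-connected spanning subgraph. It contains each edge with probability at most $3/4-1/(8m)$.

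Draw $N=32m^2\lceil\ln(2m)\rceil$ such subgraphs independently. By Hoeffding's inequality~\cite{Hoeffding}, the mean of $N$ independent $\{0,1\}$-valued variables exceeds its expectation by $t$ or more with probability at most $\exp(-2Nt^2)$. So a given edge lies in more than $3N/4$ of the subgraphs with probability at most $1/(2m)$, and with probability at least 1/2 no edge does. We repeat the experiment until this happens. We then add each edge to further subgraphs in the list until it lies in exactly $3N/4$ of them.
\end{proof}

For any costs, the cheapest subgraph in the list costs at most $3c(E)/4$. We end this section by showing that the constant of Boyd and Legault can be reached without randomness. The proof applies the local ratio method of Bar-Yehuda and Even~\cite{BE} to their reduction.

\begin{theorem}
Given a 3-edge-connected graph with non-negative costs $c$, a 2-edge-connected spanning subgraph of cost at most $4c(E)/5$ can be found in deterministic polynomial time.
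\end{theorem}
\begin{proof}
By Lemma~\ref{cubic}, with cost 0 on the new edges, we may assume that $G$ is cubic. We find a removable set $M$ with $c(M)\ge c(E)/5$. If $n=2$ we take the most expensive edge. Otherwise let $S$ be a minimal set with $|S|\ge2$ and $|\delta(S)|=3$. Such a set exists, since the complement of a vertex has both properties. Every vertex of $S$ has at least two edges inside $S$. Let $f=uv$ be the most expensive edge inside $S$.

Suppose $f$ lies in an essential 3-cut $\delta(T)$. Then $T$ and $\overline T$ both meet $S$, and by minimality neither is contained in $S$. So $S$ and $T$ divide $V$ into four non-empty parts. The cuts of these parts have total size at most 12, so each has size 3 and each part has odd size. This makes $|S|$ even, a contradiction. Hence Lemma~\ref{reduce} applies to $f$.

Let $c_1\ge c_2$ be the costs of the two other edges at $u$. One of them is inside $S$, so $c_2\le c(f)$. Put $c'(z_u)=\max\{0,c_1-c(f)\}$, which is at least $c_1+c_2-2c(f)$. Define $c'(z_v)$ likewise, and let $c'=c$ on the other edges of $G\ominus f$. The total cost is now at least $c(E)-5c(f)$, so one recursive call gives a removable set $M'$ of $G\ominus f$ with $c'(M')\ge c(E)/5-c(f)$. Discard from $M'$ the edges with $c'=0$ and apply Lemma~\ref{lift}, always choosing the more expensive edge as the replacement. In every case $c(M)\ge c'(M')+c(f)\ge c(E)/5$.
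\end{proof}

\section{Conclusions}
Every 3-edge-connected graph has a 3/4-uniform cover by 2-edge-connected spanning subgraphs, and one can be found in expected polynomial time. We do not know how to reach 3/4 deterministically, and we have not determined the best constant. The Petersen graph shows that it is at least 11/15: this graph has no Hamiltonian cycle, so each of its 2-edge-connected spanning subgraphs has at least 11 of its 15 edges. A gap of 1/60 remains between the two bounds.

\end{document}
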